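# Multidimensional transonic shocks for the steady Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar transonic shocks of the full steady Euler–Poisson system in a flat nozzle of any dimension, with prescribed exit pressure. We give a necessary and sufficient condition for their nonlinear structural stability under multidimensional perturbations. If the electric field at the shock is nonnegative, the condition holds for all cross-sections outside a closed null set, whatever the length of the nozzle and the strength of the shock. The exceptional set can be nonempty, and two-dimensional solutions can bifurcate from the planar shock there. The main estimate extends the weighted multiplier method of Bae, Duan, Xiao and Xie across a free boundary.

## 1. Introduction

### 1.1 The problem

Let $d\ge1$, $\mathbb T=\prod_{j=1}^d\mathbb R/2\ell_j\mathbb Z$, and $(x,y)\in[0,L]\times\mathbb T$. We write $\boldsymbol\nabla$ and $\Delta$ for the full gradient and Laplacian. The operators $\nabla$ and $\operatorname{div}$ act on $y$ only. The steady Euler–Poisson system is

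$$
\boldsymbol\nabla\cdot(\rho\mathbf u)=0,\quad
\boldsymbol\nabla\cdot(\rho\mathbf u\otimes\mathbf u)+\boldsymbol\nabla p=\rho\boldsymbol\nabla\Phi,\quad
\boldsymbol\nabla\cdot(\rho\mathbf uK)=0,\quad
\Delta\Phi=\rho-b. \tag{1}
$$

Here $\mathbf u=(u,v)\in\mathbb R\times\mathbb R^d$, $b$ is the doping profile, $\gamma>1$, and

$$
p=e^s\rho^\gamma,\qquad \theta=\frac{p}{(\gamma-1)\rho},\qquad c^2=\frac{\gamma p}\rho,\qquad K=\tfrac12|\mathbf u|^2+\gamma\theta-\Phi .
$$

Put $U=(p,\mathbf u,s)$. A *transonic shock solution* is a weak solution with $\Phi\in C^1$ such that $(U,\Phi)$ is $C^1\times C^2$ up to each side of a front $x=x_*+f(y)$. The flow is supersonic before the front and subsonic after it, and the entropy increases across it. We prescribe

$$
U=U_{\rm en},\ \ \Phi_x=E_{\rm en}\quad\text{at }x=0,\qquad\qquad p=p_{\rm ex},\ \ \Phi=\Phi_{\rm ex}\quad\text{at }x=L. \tag{2}
$$

No point of the front is prescribed. The question is whether a planar shock persists when the data and $b$ are perturbed by functions that depend on $y$.

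### 1.2 Previous results

The known stability results for transonic shocks of (1) concern flows that depend on one space variable.

- Luo and Xin [LX] studied existence and uniqueness of one-dimensional isentropic shocks.
- Luo, Rauch, Xie and Xin [LRXX] proved their one-dimensional structural stability when the doping is below the sonic density and the field at the shock is positive.
- Radial shocks were treated in [BP, DLX], and time-periodic one-dimensional shocks in [QW].

In several dimensions, structural stability is known for flows without shocks: subsonic [BDX1, W], supersonic [BDXX, P], and smooth transonic [BDX2]. Gamba and Morawetz [GM] treated a viscous approximation for potential flow. The multidimensional shock problem is raised in [W], motivates [BDX1, BDXX], and is still stated as a goal in [P]. To my knowledge it has remained open, even in two dimensions.

For the Euler equations, three-dimensional stability is known for cylindrical shocks [WX] and for planar shocks under a *given* external force [WZZ, WY]. It is also known for spherical shocks under a mode-by-mode condition on the background [LXY]. In those problems the supersonic flow can be found first. For (1) this is impossible, because the charge behind the shock and the position of the shock act on the incoming flow through $\Phi$.

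### 1.3 New results

A *background* is a $y$-independent transonic shock solution with $\bar v=0$, constant doping $\bar b$, and front $x=x_*\in(0,L)$. Then $\bar\rho\bar u=J>0$ and $\bar K$ are constant, and $\bar s$ is constant on each side. With $E=\bar\Phi'$ and $D=\bar c^2-\bar u^2$,

$$
\bar\rho'=\bar\rho E/D,\qquad E'=\bar\rho-\bar b. \tag{3}
$$

We require $D<0$ on $I^-=[0,x_*]$ and $D>0$ on $I^+=[x_*,L]$. Each branch $(\bar U^\pm,\bar\Phi^\pm)$ extends analytically a little beyond its interval. Write $E_*=E(x_*)$, and $[\phi]=\phi^+-\phi^-$ for jumps. Then $[\bar\rho]>0>[\bar u]$.

**Norms.** Let $(\Delta_j)_{j\ge0}$ be a smooth radial Littlewood–Paley decomposition in $y$. For a compact interval $I$, the Chemin–Lerner space $\mathcal X^q$ consists of the $\phi\in C(I;L^2(\mathbb T))$ with

$$
\|\phi\|_{\mathcal X^q}^2=\sum_j4^{jq}\sup_{t\in I}\|\Delta_j\phi(t)\|_{L^2}^2<\infty .
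$$

Let $\mathcal X^q_n=\{\phi:\partial_t^i\phi\in\mathcal X^{q-i}\text{ for }0\le i\le n\}$. Fix an integer $r>d/2+2$ and a function $\chi\in C_c^\infty(0,L)$ equal to $1$ near $x_*$. We flatten the front by $x=X(t,y)=t+\chi(t)f(y)$ and set, for $t\in I^\pm$,

$$
V^\pm=U^\pm(X,y)-\bar U^\pm(X),\qquad \Psi^\pm=\Phi^\pm(X,y)-\bar\Phi^\pm(X).
$$

The *distance* of a solution from the background is

$$
\sum_\pm\big(\|V^\pm\|_{\mathcal X_1^r}+\|\Psi^\pm\|_{\mathcal X_2^{r+1}}\big)+\|f\|_{H^{r+1}}.
$$

It controls the $C^1$, $C^2$ and $C^3$ norms of $V^\pm$, $\Psi^\pm$ and $f$. The size of the perturbation of the data is

$$
\varepsilon=\|(U_{\rm en}-\bar U(0),\,E_{\rm en}-E(0),\,p_{\rm ex}-\bar p(L))\|_{H^r}+\|\Phi_{\rm ex}-\bar\Phi(L)\|_{H^{r+1}}+\|b-\bar b\|_{C^r}.
$$

The background is *structurally stable on $\mathbb T$* if there are $\varepsilon_0,\delta,C>0$ with the following property. Whenever $\varepsilon\le\varepsilon_0$, problem (1)–(2) has exactly one transonic shock solution at distance at most $\delta$, and its distance is at most $C\varepsilon$.

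**The resonant set.** Define

$$
h=\frac{\bar c^2}{\bar\rho D},\qquad g=\frac{\bar\rho\bar\theta}{\bar u}\Big(1+(\gamma-1)\frac{\bar u^2}{\bar c^2}\Big).
$$

Let $m,\beta,\sigma$ be the first variations of $\rho u$, $\frac12|\mathbf u|^2+\gamma\theta$ and $s$. The first variations of $\rho$, $p$ and $u$ are then given by

$$
\begin{gathered}
\dot\rho=\frac{\bar\rho\beta-\bar um-\gamma\bar\rho\bar\theta\sigma}{D},\qquad
\dot p=\bar c^2\dot\rho+\bar p\sigma=Jh\Big(\frac{\bar\rho}{\bar u}\beta-m-g\sigma\Big),\\
J\dot u+\dot p=\bar\rho(\beta-\bar\theta\sigma).
\end{gathered}\tag{4}
$$

Given numbers $\lambda,\Psi_0,f$, solve the following initial value problem for functions $m,\psi,\Psi$ of $x$:

$$
\begin{gathered}
m'=\lambda\bar\rho\psi,\qquad \psi'=\frac\Psi{\bar u}-\frac{\dot p}J,\qquad \Psi''=\lambda\Psi+\dot\rho,\\
m(0)=\psi(0)=\Psi'(0)=0,\qquad\Psi(0)=\Psi_0 .
\end{gathered}\tag{5}
$$

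Here $\beta=\Psi-\Psi_0$, and $\sigma$ is zero on $I^-$ and constant on $I^+$. At $x_*$ we impose

$$
\begin{gathered}
{}[m]=[\Psi]=0,\qquad[\psi]=-[\bar u]f,\qquad[\Psi']=-[\bar\rho]f,\\
\bar\rho^+\bar\theta^+\sigma=[\bar u]m+[\bar\rho](\beta+E_*f).
\end{gathered}\tag{6}
$$

Let $\mathsf M(\lambda)$ be the matrix of the map $(\Psi_0,f)\mapsto(\Psi(L),-\dot p(L))$. Set

$$
\mathcal D(\lambda)=\det\mathsf M(\lambda),\qquad\mathcal R=\{\lambda\ge0:\mathcal D(\lambda)=0\}.
$$

The function $\mathcal D$ is entire and does not depend on $\mathbb T$.

**Theorem 1.** *A background is structurally stable on $\mathbb T$ if and only if $|\xi|^2\notin\mathcal R$ for every frequency $\xi\in\prod_j(\pi/\ell_j)\mathbb Z$.*

**Theorem 2.**

(a) *For every background, $\mathcal R$ is finite.*

(b) *If $E_*\ge0$, then $\mathcal D(0)>0$.*

(c) *Fix $\bar b$ and a supersonic entrance state with $E(0)>0$. There is $L_0>0$ such that $\mathcal R=\emptyset$ whenever $0<x_*<L\le L_0$.*

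(d) *Fix $\mathbb T$ and a supersonic solution of (3) on an interval $[0,T]$. For all but countably many $x_*\in(0,T)$ with $E(x_*)\ne0$, the shock at $x_*$ is structurally stable for all but countably many of the lengths $L$ up to which its subsonic branch exists.*

Theorem 1 and parts (a) and (b) immediately give the following.

**Corollary 3.** *Every background with $E_*\ge0$ is structurally stable for all $(\ell_1,\dots,\ell_d)$ outside a locally finite union of hypersurfaces in $(0,\infty)^d$. This includes all sufficiently narrow nozzles. For $d=1$ the exceptional widths form a finite union of arithmetic progressions.*

The exception cannot be removed, even under the conditions on the field and the doping used in [LRXX].

**Theorem 4.** *For each $\gamma>1$ there is a background with $E_*>0$, with $\bar b>0$ below the upstream sonic density, and with $\mathcal R\neq\emptyset$. For this background and $d=1$ there are widths $\ell^{(n)}\to\ell^{(\infty)}\in(0,\infty)$ and $y$-dependent transonic shock solutions for these widths. These solutions have exactly the background data and doping, and their distance from the background tends to zero.*

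**Nozzles with walls.** Suppose the data are invariant under each reflection $(y_j,v_j)\mapsto(-y_j,-v_j)$. By uniqueness so is the solution, and hence $v_j=\partial_j\Phi=0$ on $y_j=0,\ell_j$. The results therefore hold in the rectangular nozzle $(0,L)\times\prod_j(0,\ell_j)$ with impermeable insulating walls, for data and solutions whose reflections have the stated regularity. The counterexamples in Section 6 have this symmetry. Curved walls are not treated here.

**Method.** The key idea of [BDXX] is to test the supersonic equation with $W(x)\psi_x$ and the Poisson equation with $-\Psi$, choosing $W$ from a Riccati inequality. That inequality restricts the length of the nozzle. We use the outflow term of this estimate, which is discarded in [BDXX], to control the front and the whole subsonic flow. At transverse frequency $k$, the constant term and the terminal value in our Riccati inequality are $O(1/k)$. For large $k$ it is therefore solvable on an interval of any given length.

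Several other ingredients have precedents. Mode-by-mode conditions appear in [LXY]. Our downstream splitting is related to the deformation–curl decomposition in [WX]. The unknowns $V,\Psi$ are a form of Alinhac's good unknown. The degree argument for Theorem 4 is Krasnosel'skii's.

## 2. The multiplier estimate

In Sections 2 and 3 we omit the bars on background quantities.

**Proposition 5.** *Let $\lambda=k^2$ with $k>0$. Then $\mathcal D(\lambda)\ne0$ in each of the following cases:*

(i) *the background is fixed and $k$ is large enough;*

(ii) *$\bar b$ and the entrance state are fixed, $E(0)>0$, and $L$ is small enough, independently of $k$ and $x_*$.*

*Proof.* Take a real solution of (5)–(6) with $\Psi(L)=\dot p(L)=0$. We must show that $\Psi_0=f=0$.

All constants below are independent of $k$. In case (ii) they are also independent of $x_*$ and $L$. Indeed, the two branches then stay close to the entrance state and to its strictly subsonic Rankine–Hugoniot partner, and $E_*\ge E(0)/2$.

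Put

$$
\mathcal I=\int_0^L(\Psi'^2+\lambda\Psi^2)\,dx,\qquad\omega=\min(L,1/k).
$$

Since $\Psi$ is continuous and $\Psi(L)=0$,

$$
\|\Psi\|_\infty^2\le\omega\mathcal I,\qquad\|\beta\|_\infty\le2\|\Psi\|_\infty. \tag{7}
$$

*Step 1: the supersonic region.* Here $h<0$. With $P=m-\rho\beta/u$, the first two equations of (5) become

$$
P'=\lambda\rho\psi-(\rho\beta/u)',\qquad\psi'=\Psi/u-|h|P.
$$

The energy $\mathcal E=|h|P^2+\lambda\rho\psi^2$ vanishes at $x=0$, and

$$
\begin{aligned}
\mathcal E'&=|h|'P^2+\lambda\rho'\psi^2-2|h|P(\rho\beta/u)'+2\lambda\rho\psi\Psi/u\\
&\le C\mathcal E+C\sqrt{\mathcal E}\,\big(|\Psi'|+|\beta|+k|\Psi|\big).
\end{aligned}
$$

Multiply by a weight $W>0$, integrate, and use Young's inequality and (7). With $\mathcal E_*=\mathcal E(x_*-)$, and for any sufficiently large constant $C_*$ independent of $W$,

$$
W(x_*)\mathcal E_*+\int_0^{x_*}\big(-W'-C_*W-C_*W^2\big)\mathcal E\,dx\le\tfrac14\mathcal I. \tag{8}
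$$

*Step 2: the front and the subsonic region.* On $I^+$ we have $h>0$. Put $G=\Psi/(uh)-\rho\beta/u$, so that $|G|\le C\|\Psi\|_\infty$. The equation for $\psi$ and the exit conditions give

$$
\psi'=h(m+g\sigma+G),\qquad m(L)=-(g\sigma+G)(L). \tag{9}
$$

Let $\phi$ solve $(\phi'/\rho)'=\lambda h\phi$ with $\phi(x_*)=1$ and $\phi(L)=0$. By the maximum principle $\phi\ge0$, so $\nu=-\phi'/\rho$ is positive and decreasing. With $\nu_*=\nu(x_*)$, the expression

$$
\langle F\rangle=\frac1{\nu_*}\Big(\nu(L)F(L)-\int_{x_*}^L\nu'F\,dx\Big)
$$

is therefore an average with respect to a probability measure.

We have $\nu_*=\int_{I^+}(\phi'^2/\rho+\lambda h\phi^2)$, and $\phi$ minimizes this integral among functions with its boundary values. The integrand is at least $C^{-1}k|(\phi^2)'|$, so $\nu_*\ge k/C$. If $k\ge1/(L-x_*)$, the competitor $(1-k(x-x_*))_+$ gives $\nu_*\le Ck$.

By (5) and (9), $(\lambda\psi\phi+m\nu)'=-\nu'(g\sigma+G)$. Integration over $I^+$ yields

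$$
\frac\lambda{\nu_*}\psi(x_*+)+m(x_*)+\sigma\langle g\rangle+\langle G\rangle=0.
$$

Insert (6), and put $\sigma_0=([u]m+[\rho]\beta)(x_*)/(\rho^+\theta^+)$. We obtain

$$
\Big(\frac\lambda{\nu_*}\,|[u]|+\frac{[\rho]E_*}{\rho^+\theta^+}\langle g\rangle\Big)f
=-\frac\lambda{\nu_*}\psi(x_*-)-m(x_*)-\sigma_0\langle g\rangle-\langle G\rangle .
$$

The coefficient of $f$ is at least $k/C-C\ge1$ in case (i), and at least $1/C$ in case (ii). Since $\lambda/\nu_*\le Ck$, the right side is bounded by $C(\sqrt{\mathcal E_*}+\|\Psi\|_\infty)$. This bounds $f$, and hence $\sigma$.

The maximum principle for $(m'/\rho)'=\lambda h(m+g\sigma+G)$, together with (9), gives $|m|\le\max(|m(x_*)|,\|g\sigma+G\|_\infty)$ on $I^+$. Therefore

$$
|f|+\sup_{I^+}|\dot\rho|\le C\big(\sqrt{\mathcal E_*}+\|\Psi\|_\infty\big). \tag{10}
$$

*Step 3: the Poisson equation.* Multiply the last equation of (5) by $-\Psi$ and integrate over both intervals. By (6),

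$$
\mathcal I=[\rho]f\,\Psi(x_*)-\int_0^L\dot\rho\,\Psi\,dx .
$$

On $I^-$ we have $|\dot\rho|\le C(\sqrt{\mathcal E}+\|\Psi\|_\infty)$. Using (7) and (10), and enlarging $C_*$, we get

$$
\mathcal I\le\big(\tfrac14+C_*\omega\big)\mathcal I+C_*\omega\Big(\mathcal E_*+\int_0^{x_*}\mathcal E\,dx\Big). \tag{11}
$$

*Step 4: the weight.* We want $W$ to satisfy the Riccati inequality

$$
-W'\ge C_*(W^2+W+\omega),\qquad W(x_*)=C_*\omega.
$$

In both cases we may assume $\omega\le e^{-2C_*L}/(2C_*+2)$. Then

$$
W=\omega\big((C_*+1)e^{2C_*(x_*-x)}-1\big)
$$

satisfies $0<W\le1$ and $-W'=2C_*(W+\omega)$, so it solves the inequality.

Now (8) and (11) give $\mathcal I\le(\frac12+C_*\omega)\mathcal I$, and $C_*\omega<\frac12$. Hence $\Psi=0$. Then (8) gives $\mathcal E_*=0$, and (10) gives $f=0$. ∎

## 3. The resonant set

**Proof of Theorem 2.** (a) The entire function $\mathcal D$ has no large positive zeros, by Proposition 5(i). So it has finitely many zeros in $[0,\infty)$.

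(b) For $\lambda=0$ we have $m=0$. The data $(\Psi_0,f)=(1,0)$ give $\Psi\equiv1$ and $\dot p\equiv0$. The data $(0,1)$ give the zero solution on $I^-$, and on $I^+$ they give

$$
\sigma=\frac{[\rho]E_*}{\rho^+\theta^+}\ge0,\qquad\Psi''=\frac\rho D(\Psi-\gamma\theta\sigma),\qquad\Psi(x_*)=0,\qquad\Psi'(x_*+)<0.
$$

As long as $\Psi\le0$ it is concave, so $\Psi<0$ on $(x_*,L]$. Thus $\mathcal D(0)=Jh\,(g\sigma-\rho\Psi/u)|_{x=L}>0$.

(c) Combine (b) with Proposition 5(ii).

(d) Let $\Psi_\lambda$ be the solution of (5) on the supersonic branch with $\Psi_0=1$. For fixed $\lambda$ and $x_*$, the determinant $\mathcal D(\lambda)$ is analytic in $L$ up to $L=x_*$. At $L=x_*$ the matrix $\mathsf M$ is triangular, and

$$
\mathcal D(\lambda)\big|_{L=x_*}=\frac{Jh^+g^+[\rho]}{\rho^+\theta^+}\,E_*\,\Psi_\lambda(x_*). \tag{12}
$$

Each $\Psi_\lambda$ is analytic and not identically zero. Exclude from the choice of $x_*$ the zeros of $\Psi_\lambda$ for the countably many values $\lambda=|\xi|^2$. Each $\mathcal D(|\xi|^2)$ then has only isolated zeros in $L$, and Theorem 1 applies. ∎

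**Proposition 6.** *For each $\gamma>1$ there is a background with $E_*>0$, and with $\bar b=1$ below the upstream sonic density, for which $\mathcal D$ changes sign on $(0,\infty)$.*

*Proof.* Take $J=\bar b=1$, $u(0)=1$ and $E(0)=\frac12$. The upstream equations (3) and (5) depend continuously on the parameter $e^s$ down to $e^s=0$, where $c=0$ and $\dot p=0$. We first study this limit.

Use the travel time $\tau$, defined by $dx=u\,d\tau$. Then (3) becomes $u_\tau=E$ and $E_\tau=1-u$, so $u=1+\frac12\sin\tau$. With $\Psi_0=1$, system (5) reads

$$
m_{\tau\tau}=\lambda\Psi,\qquad(\Psi')_\tau=\lambda u\Psi+m-\beta/u^2 .
$$

Define $Z$ by $(Z/u)_\tau=\beta/u^2$ and $Z(0)=0$. Then

$$
\Psi=1+uZ_\tau-u_\tau Z, \tag{13}
$$

and $\Psi'=\Psi_\tau/u=Z_{\tau\tau}+Z-Z/u$. It follows that $Z_\tau(0)=Z_{\tau\tau}(0)=0$ and $Z_{\tau\tau\tau}+Z_\tau=\lambda u\Psi+m$. Equivalently, $(\partial_\tau^2+1)(Z_\tau-m)=\lambda(u-1)\Psi$. Hence

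$$
Z_\tau(\tau)=\lambda\int_0^\tau\big\{\tau-\tau'+(u(\tau')-1)\sin(\tau-\tau')\big\}\Psi(\tau')\,d\tau'. \tag{14}
$$

Let $T$ be a large multiple of $2\pi$, and let $\lambda=24/T^3$. On $[0,T]$, equations (13) and (14) give $|\Psi(\tau)|\le1+CT^{-1}\int_0^\tau|\Psi|$. By Gronwall's inequality $\Psi=O(1)$, uniformly in $T$. So $Z_\tau=O(1/T)$ and $Z=O(1)$.

Writing (13) as $\Psi=1+2uZ_\tau-(uZ)_\tau$, we get $\int_0^\tau\Psi=\tau+O(1)$. Then (14) gives $Z_\tau=\lambda(\tau^2/2+O(T))$, so $Z(T)=4+O(1/T)$. At $\tau=T$ we have $x=T$ and $E=u_\tau=\frac12$. By (13),

$$
\Psi_\lambda(T)=-1+O(1/T).
$$

Fix $T$ so that this is negative. For small $e^s>0$, the supersonic solution exists on $[0,T]$ and still satisfies $E(T)>0>\Psi_\lambda(T)$. Its sonic density $(\gamma e^s)^{-1/(\gamma+1)}$ exceeds $1$.

Put the shock at $x_*=T$ and take $L-x_*>0$ small. Then $\mathcal D(\lambda)<0$ by (12), while $\mathcal D(0)>0$ by Theorem 2(b). ∎

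## 4. Linear tools

The spaces $\mathcal X^q$ are used because the hyperbolic and elliptic estimates both hold in them, and traces at fixed $t$ lose no regularity.

The space $\mathcal X^q$ embeds in $C(I;H^q)$. It contains the $t$-independent functions in $H^q$, and also $C(I;L^2)\cap L^\infty(I;H^{q+1})$. The embedding $\mathcal X_1^q\subset\mathcal X^{q-1}$ is compact: the high blocks are uniformly small, and the Arzelà–Ascoli theorem applies to the finitely many remaining frequencies.

For $q>d/2$, $\mathcal X^q$ is a Banach algebra. Indeed, Bony's decomposition gives, for a fixed $j_0$,

$$
\|\Delta_j(\phi_1\phi_2)\|_{L^2}\le C\sum_{i\ge j-j_0}\big(\|\phi_1\|_\infty\|\Delta_i\phi_2\|_{L^2}+\|\phi_2\|_\infty\|\Delta_i\phi_1\|_{L^2}\big).
$$

One takes the supremum in $t$ and applies Young's inequality for sequences. By the Leibniz rule, $\mathcal X_1^q$ is an algebra for $q>d/2+1$.

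From now on $q\in\{r-1,r\}$, so that $q>d/2+1$. Let $\mathbb Q$ be the orthogonal projection onto gradient fields on $\mathbb T$, and let $\mathbb P=1-\mathbb Q$. The curl of $\phi_1\nabla\phi_2$ and the divergence of $a\cdot\nabla\mathbb Pz$ contain only products of first derivatives. The algebra property of $\mathcal X^{q-1}$ therefore gives

$$
\begin{aligned}
\|\mathbb P(\phi_1\nabla\phi_2)\|_{\mathcal X^q}&\le C\|\phi_1\|_{\mathcal X^q}\|\phi_2\|_{\mathcal X^q},\\
\|\mathbb Q(a\cdot\nabla\mathbb Pz)\|_{\mathcal X^q}&\le C\|a\|_{\mathcal X^q}\|z\|_{\mathcal X^q}.
\end{aligned}\tag{15}
$$

We call a linear problem *well posed* if it has a unique solution, bounded linearly by its data in the stated norms.

**Lemma 7.** (a) *Let $A\in\mathcal X_1^q$ and $A^j\in\mathcal X^q$ be symmetric matrices, with $A$ uniformly positive and $M_j=A^{-1}A^j\in\mathcal X^q$. Let $C_0(t)$ be smooth. The Cauchy problem*

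$$
V_t+\sum_jM_j\partial_jV-C_0V=F\in\mathcal X^q,\qquad V|_{t=\min I}=V_0\in H^q,
$$

*is well posed in $\mathcal X_1^q$. The constant depends only on the bounds for the coefficients.*

(b) *If $\|a\|_{\mathcal X^q}$ is small, the Cauchy problem for $z_t+\mathbb P(a\cdot\nabla z)=F\in\mathbb P\mathcal X^q$, with initial value in $\mathbb PH^q$, is well posed in $\mathbb P\mathcal X_1^q$.*

*Proof.* (a) We use two standard results, whose proofs on $\mathbb T$ are the same as on $\mathbb R^d$. First, this symmetric hyperbolic problem has a unique solution in $C(I;H^q)$, bounded by $C(\|V_0\|_{H^q}+\|F\|_{L^1H^q})$ [K]. Second, by [BCD, Lemma 2.100],

$$
\sum_i4^{iq}\|[M,\Delta_i]\partial_jV\|_{L^2}^2\le C\|M\|_{H^q}^2\|V\|_{H^q}^2 .
$$

The $L^2$ energy estimate for $\Delta_iV$, with symmetrizer $A$, is

$$
\sup_t\|\Delta_iV\|_{L^2}\le C\|\Delta_iV_0\|_{L^2}+C\int_I\Big(\|\Delta_iF\|_{L^2}+\sum_j\|[M_j,\Delta_i]\partial_jV\|_{L^2}\Big)dt .
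$$

Multiply by $2^{iq}$, take the $\ell^2$ norm, and use Minkowski's inequality. This bounds $V$ in $\mathcal X^q$. The equation then bounds $V_t$ in $\mathcal X^{q-1}$.

(b) By (a), (15) and a Neumann series, the equation $z_t+a\cdot\nabla z=F+\mathbb Q(a\cdot\nabla\mathbb Pz)$ is well posed. The field $\zeta=\mathbb Qz$ satisfies $\zeta_t+\mathbb Q(a\cdot\nabla\zeta)=0$ and vanishes initially. The $L^2$ energy estimate gives $\zeta=0$. For $z=\mathbb Pz$ the two equations for $z$ coincide. ∎

**Lemma 8.** (a) *Consider $\Delta\Psi=F\in\mathcal X^{q-1}$ on both sides of $t=x_*$, with $\Psi_t(0),[\Psi_t]$ given in $H^q$ and $\Psi(L),[\Psi]$ given in $H^{q+1}$. This problem is well posed with $\Psi^\pm\in\mathcal X_2^{q+1}$.*

(b) *Among functions with zero $y$-mean on $I^+$, consider*

$$
m_t+\bar\rho\operatorname{div}\eta=F_1\in\mathcal X^{q-1},\qquad\eta_t-h\nabla m=F_2\in\mathbb Q\mathcal X^{q-1},
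$$

*with $m(x_*)$ and $m(L)$ given in $H^q$. This problem is well posed in $\mathcal X_1^q\times\mathbb Q\mathcal X_1^q$.*

*Proof.* Suppose that, for $\xi$ in the $j$-th dyadic block,

$$
|\hat Y(t,\xi)|\le C|\hat Y_0(\xi)|+\int\Gamma_j(t,t')|\hat F(t',\xi)|\,dt',\qquad\sup_t\int\Gamma_j\,dt'\le C2^{-j}. \tag{16}
$$

Then Minkowski's inequality gives $\|Y\|_{\mathcal X^q}\le C(\|Y_0\|_{H^q}+\|F\|_{\mathcal X^{q-1}})$. So it suffices to solve uniquely for each Fourier coefficient and verify (16). The remaining $t$-derivatives are read off from the equations. Write $k=|\xi|$.

(a) The Green function on $[0,L]$ is

$$
\mathcal G(t,t')=-\frac{\cosh(k\min(t,t'))\,\sinh(k(L-\max(t,t')))}{k\cosh kL},
$$

understood as a limit when $k=0$. For $i,i'\le1$ and $t\ne t'$ it satisfies

$$
|\partial_t^i\partial_{t'}^{i'}\mathcal G|\le C(1+k)^{i+i'-1}e^{-k|t-t'|}.
$$

The data $\Psi_t(0)$, $[\Psi_t]$, $\Psi(L)$, $[\Psi]$ enter the solution multiplied, up to sign, by $\mathcal G(t,0)$, $\mathcal G(t,x_*)$, $\partial_{t'}\mathcal G(t,L)$, $\partial_{t'}\mathcal G(t,x_*)$ respectively. Thus (16) holds for $\hat Y=((1+k)\hat\Psi,\hat\Psi_t)$.

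(b) Write $\hat\eta=i\xi n/k$ and $\hat F_2=i\xi F_2^\circ/k$, and drop the hats. The system becomes

$$
m'=k\bar\rho n+F_1,\qquad n'=khm+F_2^\circ .
$$

Solve $R'=k(\bar\rho-hR^2)$ forward from $R_+(x_*)=\sqrt{\bar\rho/h}$ and backward from $R_-(L)=-\sqrt{\bar\rho/h}$. By comparison, $R_+$ and $-R_-$ stay between the minimum and the maximum of $\sqrt{\bar\rho/h}$. The variables $Y_\pm=m-R_\pm n$ satisfy

$$
Y_\pm'=-khR_\pm Y_\pm+F_1-R_\pm F_2^\circ,\qquad m=\frac{R_+Y_--R_-Y_+}{R_+-R_-}.
$$

So $Y_+$ is damped forward and $Y_-$ is damped backward, both at rate at least $k/C$.

The boundary conditions form a $2\times2$ system for $(Y_+(x_*),Y_-(L))$. Its diagonal entries are bounded away from zero, and its other entries are $O(e^{-k/C})$. It is invertible for every $k>0$, because real homogeneous solutions satisfy $(mn)'=k(\bar\rho n^2+hm^2)$. By continuity its inverse is bounded for $k$ bounded away from zero. Hence (16) holds with

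$$
\Gamma_j=C\big(e^{-2^j|t-t'|/C}+e^{-2^j(t'-x_*)/C}+e^{-2^j(L-t')/C}\big).\qquad∎
$$

## 5. Proof of Theorem 1: sufficiency

### 5.1 Reformulation

**Upstream.** The fluid equations are equivalent to

$$
(\rho c^2)^{-1}\mathbf u\cdot\boldsymbol\nabla p+\boldsymbol\nabla\cdot\mathbf u=0,\qquad\rho\,\mathbf u\cdot\boldsymbol\nabla\mathbf u+\boldsymbol\nabla p=\rho\boldsymbol\nabla\Phi,\qquad\mathbf u\cdot\boldsymbol\nabla s=0.
$$

This is a symmetric system $A^0(U)U_x+\sum_jA^j(U)\partial_jU=(0,\rho\boldsymbol\nabla\Phi,0)$, and $A^0>0$ when $u>c$. In the coordinates $(t,y)$, put

$$
A=X_t^{-1}\Big(A^0-\sum_j\partial_jX\,A^j\Big),\qquad M_j=A^{-1}A^j.
$$

Then $V=V^-$ satisfies

$$
V_t+\sum_jM_j\partial_jV=\mathcal H(t,f,\nabla f,V,\boldsymbol\nabla\Psi),
$$

where $\boldsymbol\nabla\Psi$ is now the gradient in $(t,y)$. The function $\mathcal H$ vanishes when $V=0$ and $\boldsymbol\nabla\Psi=0$, because the extended background is a solution. Its linear part therefore has the form $C_0(t)V+C_1(t)\boldsymbol\nabla\Psi$.

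**Downstream.** On either side, let $u_N=u-v\cdot\nabla X$ and define

$$
m=\rho u_N-J,\quad\tilde v=v+(u-\bar u(X))\nabla X,\quad\sigma=s-\bar s,\quad\kappa=K-\bar K,\quad\beta=\Psi+\kappa .
$$

These quantities vanish when $V=0$ and $\Psi=0$, whatever $f$ is. Since $D\ne0$, the implicit function theorem expresses $V$ analytically in terms of $(m,\tilde v,\sigma,\kappa,\Psi,f,\nabla f)$. The linear part is given by (4) and $\dot v=\tilde v$. On $I^+$ we use $(m,\tilde v,\sigma,\kappa)$ as unknowns in place of $V^+$. As $\mathcal X_1^r$ is an algebra, this changes small distances by at most a constant factor.

Put $\mu=X_t/u_N$, $a=\mu v$ and $\alpha=(u-\bar u(X))X_t$. We claim that the fluid equations are equivalent to

$$
m_t+\operatorname{div}(X_t\rho v)=0,\qquad(\partial_t+a\cdot\nabla)(\sigma,\kappa)=0, \tag{17}
$$

$$
\tilde v_t-\nabla\alpha+\sum_ia_i(\partial_i\tilde v-\nabla\tilde v_i)=\mu(\theta\nabla\sigma-\nabla\kappa). \tag{18}
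$$

Since $\mathbf u\cdot\boldsymbol\nabla=\mu^{-1}(\partial_t+a\cdot\nabla)$, equations (17) express conservation of mass and transport of $s$ and $K$. Let $\mathbf u^\flat=u\,dx+v\cdot dy$. The momentum equation in Crocco's form says that the one-form

$$
\iota_{\mathbf u}d\mathbf u^\flat-\theta\,ds+dK
$$

vanishes. We have $\mathbf u^\flat=\bar u(x)\,dx+\alpha\,dt+\tilde v\cdot dy$, and the first term is closed. So (18) says that the $dy$-components of the one-form vanish. Under (17) the form also annihilates $\mathbf u$, whose $t$-component is nonzero. Its $dt$-component then vanishes as well, which proves the claim.

Split $\tilde v=z+\eta$ with $z=\mathbb P\tilde v$ and $\eta=\mathbb Q\tilde v$. Since $\eta$ is a gradient, the $\mathbb P$-part of (18) is

$$
z_t+\mathbb P(a\cdot\nabla z)=\mathbb P\Big(\sum_ia_i\nabla z_i+\Big(\mu\theta-\frac{\bar\theta}{\bar u}\Big)\nabla\sigma-\Big(\mu-\frac1{\bar u}\Big)\nabla\kappa\Big). \tag{19}
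$$

Here and below, barred coefficients without an argument are evaluated at $t$. By (4), the linear part of (18) is $\tilde v_t=\nabla(\Psi/\bar u-\dot p/J)$.

**The front.** The Rankine–Hugoniot conditions are equivalent to

$$
[m]=[\kappa]=0,\qquad[\rho u_Nu+p]=0,\qquad[v]+[u]\nabla f=0 .
$$

The last condition reads $[\tilde v]+(\bar u^+-\bar u^-)(x_*+f)\,\nabla f=0$. By (4) and the identity $(J\bar u+\bar p)'=\bar\rho E$, the linear part of $[\rho u_Nu+p]$ is

$$
[\bar um+\bar\rho\beta-\bar\rho\bar\theta\sigma]+[\bar\rho]E_*f .
$$

The condition $\Phi\in C^1$ becomes

$$
\begin{aligned}
{}[\Psi]&=-(\bar\Phi^+-\bar\Phi^-)(x_*+f)=O(f^2),\\
[\Psi_t]&=-(E^+-E^-)(x_*+f)=-[\bar\rho]f+O(f^2).
\end{aligned}
$$

**The full system.** Let $\mathbb E^q$ be the space of $\mathbf w=(\Psi^\pm,V,m,\tilde v,\sigma,\kappa,f)$ with

$$
\Psi^\pm\in\mathcal X_2^{q+1}(I^\pm),\quad V\in\mathcal X_1^q(I^-),\quad(m,\tilde v,\sigma,\kappa)\in\mathcal X_1^q(I^+),\quad f\in H^{q+1}.
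$$

Denote its norm by $\|\cdot\|_q$. For small $\mathbf w$, problem (1)–(2) is equivalent to

$$
\mathcal L_{\mathbf w}\mathbf w=\mathcal N(\mathbf w). \tag{20}
$$

The components of the linear operator $\mathcal L_{\mathbf w}$ are listed below. Only the coefficients $M_j$ and $a$ depend on the subscript $\mathbf w$.

| Group | Components | Space for the right side |
|---|---|---|
| Poisson | $\Delta\Psi-\underline{\dot\rho}$ on $I^\pm$ | $\mathcal X^{q-1}$ |
| | $\Psi_t(0)$, $\ [\Psi_t]+\underline{[\bar\rho]f}$ | $H^q$ |
| | $\Psi(L)$, $\ [\Psi]$ | $H^{q+1}$ |
| Supersonic | $V_t+\sum_jM_j\partial_jV-C_0V-C_1\boldsymbol\nabla\Psi$ on $I^-$ | $\mathcal X^q$ |
| | $V(0)$ | $H^q$ |
| Front | $[m]$, $\ [\kappa]$, $\ [\tilde v]+[\bar u]\nabla f$ | $H^q$ |
| | $[\bar um+\bar\rho\beta-\bar\rho\bar\theta\sigma]+\underline{[\bar\rho]E_*f}$ | $H^q$ |
| Transport | $(\partial_t+a\cdot\nabla)(\sigma,\kappa)$ on $I^+$ | $\mathcal X^q$ |
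| | $z_t+\mathbb P(a\cdot\nabla z)$ on $I^+$ | $\mathbb P\mathcal X^q$ |
| Subsonic | $m_t+\bar\rho\operatorname{div}\eta$ on $I^+$ | $\mathcal X^{q-1}$ |
| | $\eta_t-\nabla(\Psi/\bar u-\dot p/J)$ on $I^+$ | $\mathbb Q\mathcal X^{q-1}$ |
| | $\dot p(L)$ | $H^q$ |

In the table, the upstream values of $m,\tilde v,\sigma,\kappa,\beta$ mean their linear parts in $(V,\Psi)$. Let $\mathbb F^q$ be the product of the spaces in the last column.

The term $\mathcal N$ collects the perturbations of the boundary data, the term $\bar b-b(X,y)$, and all remainders of order at least two. For $\|\mathbf w\|_r,\|\mathbf w_1\|_r,\|\mathbf w_2\|_r\le\delta$ with $\delta$ small, and any $\mathbf w'\in\mathbb E^r$, we have

$$
\begin{aligned}
\|\mathcal N(\mathbf w)\|_{\mathbb F^r}&\le C(\varepsilon+\|\mathbf w\|_r^2),\\
\|\mathcal N(\mathbf w_1)-\mathcal N(\mathbf w_2)\|_{\mathbb F^{r-1}}&\le C(\varepsilon+\delta)\|\mathbf w_1-\mathbf w_2\|_{r-1},\\
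\|(\mathcal L_{\mathbf w_1}-\mathcal L_{\mathbf w_2})\mathbf w'\|_{\mathbb F^{r-1}}&\le C\|\mathbf w_1-\mathbf w_2\|_{r-1}\|\mathbf w'\|_r .
\end{aligned}\tag{21}
$$

To verify this, note that each nonlinear function above is a convergent power series in its arguments, with coefficients smooth in $t$. It therefore acts analytically near zero on each of our Banach algebras. It remains to check, for $q=r-1$ and $q=r$, that the arguments lie in the right algebra.

- The coefficients $M_j$ and $a$, the remainder of $\mathcal H$, and the boundary remainders involve only the fluid unknowns, $\Psi$, $\boldsymbol\nabla\Psi$, $f$ and $\nabla f$. These lie in $\mathcal X^q$ and have traces in $H^q$. The remainder in $[\Psi]$ involves only $f\in H^{q+1}$.
- The interior Poisson and subsonic remainders involve at most one more derivative of these quantities. They are needed only in the algebra $\mathcal X^{q-1}$.
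- The right side of (19) is controlled in $\mathcal X^q$ by (15).
- The doping term is bounded in $L^\infty H^r$ by $C\varepsilon$, by Moser's composition estimate. By the mean value formula it is $C\varepsilon$-Lipschitz in $f$ with values in $L^\infty H^{r-1}$. This gives the required bounds in $\mathcal X^{r-1}$ and $\mathcal X^{r-2}$.

### 5.2 The linear problem

Call $\Psi(L)$ and $\dot p(L)$ the *exit components* of $\mathcal L_0\mathbf w$. Denote the remaining components by $\mathcal L_0'\mathbf w$.

**Lemma 9.** *Fix a frequency $\xi$. The coefficient $\hat{\mathbf w}(\xi)$ is determined, linearly and continuously, by $\hat\Psi(0,\xi)$, $\hat f(\xi)$ and the $\xi$-coefficient of $\mathcal L_0'\mathbf w$. If the last of these vanishes, then*

$$
\big(\hat\Psi(L,\xi),-\hat{\dot p}(L,\xi)\big)=\mathsf M(|\xi|^2)\big(\hat\Psi(0,\xi),\hat f(\xi)\big).
$$

*Proof.* For the first assertion, integrate the linear ODEs from $0$ to $x_*$, apply the jump conditions, and integrate from $x_*$ to $L$.

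Now suppose the equations are homogeneous. The upstream system is the linearized Euler system, so the linear parts of (17) and (18) hold on both sides. The condition $V(0)=0$ gives $m=\sigma=\beta=0$ and $\tilde v=0$ at $t=0$. Hence $\kappa=-\Psi(0)$ and $z=0$ on both sides. Also $\sigma$ is zero on $I^-$ and independent of $t$ on $I^+$.

For $\xi\ne0$, write $\hat\eta=i\xi\psi$. The remaining equations are exactly (5)–(6) with $\lambda=|\xi|^2$. For $\xi=0$ we have $\hat\eta=0$ and $\hat m=0$. The same conclusion holds, since $\psi$ does not enter the other equations of (5)–(6) when $\lambda=0$. ∎

In particular, $\mathcal L_0$ is injective on $\mathbb E^{r-1}$ if no $|\xi|^2$ lies in $\mathcal R$.

**Proposition 10.** *Suppose $\mathcal L_0$ is injective on $\mathbb E^{r-1}$. If $\|\mathbf w\|_r$ is small, then for $q\in\{r-1,r\}$ and $F\in\mathbb F^q$ the equation $\mathcal L_{\mathbf w}\mathbf w'=F$ has a unique solution in $\mathbb E^q$. It satisfies $\|\mathbf w'\|_q\le C\|F\|_{\mathbb F^q}$, with $C$ independent of $\mathbf w$.*

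*Proof.* Define $\mathcal A_{\mathbf w}$ by deleting the three underlined terms in the table and replacing $\dot p(L)$ by $\dot p(L)+\hat f(0)$. Here $\hat f(0)$ is the mean of $f$. Then $\mathcal L_{\mathbf w}=\mathcal A_{\mathbf w}+\mathcal B$, where $\mathcal B$ does not depend on $\mathbf w$.

On $\mathbb E^{r-1}$ we have $\dot\rho\in\mathcal X_1^{r-1}$ and $f\in H^r$. Hence

$$
\mathcal B:\mathbb E^{r-1}\to\mathbb F^r\text{ is bounded},\qquad\mathcal B:\mathbb E^{r-1}\to\mathbb F^{r-1}\text{ is compact}. \tag{22}
$$

The equation $\mathcal A_{\mathbf w}\mathbf w'=F$ is triangular. It is solved uniquely in the following order.

1. Lemma 8(a) gives $\Psi^\pm$.
2. Lemma 7(a) gives $V$.
3. The scalar front conditions give $m$, $\kappa$ and then $\sigma$ at $x_*+$. The $\mathbb P$-part of the vector front condition gives $z(x_*+)$.
4. Lemma 7 gives $\sigma$, $\kappa$ and $z$ on $I^+$.
5. By (4), the mean-zero part of the subsonic group is now the problem of Lemma 8(b). This gives $\eta$ and the mean-zero part of $m$.
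6. The mean of $m$ is found by integration from $x_*$. The mean of the exit pressure condition then gives $\hat f(0)$.
7. The $\mathbb Q$-part of the vector front condition gives $\nabla f\in H^q$, since $[\bar u]\ne0$.

This defines solution operators $S_{\mathbf w}:\mathbb F^q\to\mathbb E^q$, bounded uniformly in $\mathbf w$. Our equation is equivalent to

$$
(1+S_{\mathbf w}\mathcal B)\mathbf w'=S_{\mathbf w}F.
$$

By (22), injectivity and the Fredholm alternative, $1+S_0\mathcal B$ is invertible on $\mathbb E^{r-1}$. Moreover

$$
(S_{\mathbf w}-S_0)\mathcal B=S_{\mathbf w}(\mathcal L_0-\mathcal L_{\mathbf w})S_0\mathcal B .
$$

The factor $S_0\mathcal B$ maps $\mathbb E^{r-1}$ to $\mathbb E^r$. So by (21) this operator has norm $O(\|\mathbf w\|_r)$ on $\mathbb E^{r-1}$. A Neumann series proves the case $q=r-1$.

If $F\in\mathbb F^r$, the identity $\mathbf w'=S_{\mathbf w}(F-\mathcal B\mathbf w')$ and (22) give the case $q=r$. ∎

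### 5.3 The fixed point

Assume no $|\xi|^2$ lies in $\mathcal R$. Define $\mathcal T\mathbf w=\mathcal L_{\mathbf w}^{-1}\mathcal N(\mathbf w)$ on the ball $\|\mathbf w\|_r\le\delta$. By Fatou's lemma this ball is complete in the norm $\|\cdot\|_{r-1}$. We have

$$
\mathcal L_{\mathbf w_1}(\mathcal T\mathbf w_1-\mathcal T\mathbf w_2)=\mathcal N(\mathbf w_1)-\mathcal N(\mathbf w_2)-(\mathcal L_{\mathbf w_1}-\mathcal L_{\mathbf w_2})\mathcal T\mathbf w_2 .
$$

Proposition 10 and (21) therefore give

$$
\|\mathcal T\mathbf w\|_r\le C(\varepsilon+\|\mathbf w\|_r^2),\qquad\|\mathcal T\mathbf w_1-\mathcal T\mathbf w_2\|_{r-1}\le C(\varepsilon+\delta)\|\mathbf w_1-\mathbf w_2\|_{r-1}.
$$

Choose $\delta$ small, and then $\varepsilon_0$ small. Then $\mathcal T$ maps the ball to itself and is a contraction. Its fixed point is the only solution of (20) in the ball, and it satisfies $\|\mathbf w\|_r\le2C\varepsilon$.

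The supersonic, subsonic and entropy inequalities are strict for the background, so they persist. This proves structural stability. ∎

## 6. Resonance

Write

$$
\operatorname{In}\mathbf w=(\Psi|_{t=0},\,f),\qquad\operatorname{Out}\mathbf w=(\Phi-\bar\Phi,\ \bar p-p)|_{x=L}.
$$

Suppose a small $\mathbf w\in\mathbb E^r$ satisfies all of (20) except possibly the exit conditions, with unperturbed entrance data and doping. By (21), $\mathcal L_0'\mathbf w=O(\|\mathbf w\|_r^2)$ in the norms of $\mathbb F^{r-1}$. For each fixed $\xi$, Lemma 9 then gives

$$
\widehat{\operatorname{Out}\mathbf w}(\xi)=\mathsf M(|\xi|^2)\,\widehat{\operatorname{In}\mathbf w}(\xi)+O(\|\mathbf w\|_r^2). \tag{23}
$$

**Proof of Theorem 1: necessity.** Suppose $|\xi|^2\in\mathcal R$. Choose $\mathbf e\in\mathbb R^2$ outside the range of $\mathsf M(|\xi|^2)$. Perturb only the exit data, by prescribing

$$
\operatorname{Out}\mathbf w=\epsilon\,\mathbf e\prod_j\cos(\xi_jy_j).
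$$

If there were solutions with $\|\mathbf w\|_r=O(\epsilon)$, then by (23) the vector $\mathbf e$ would lie within $O(\epsilon)$ of that range. Letting $\epsilon\to0$ gives a contradiction. ∎

**Proof of Theorem 4.** Take the background of Proposition 6, and let $d=1$. Since $\mathcal R$ is finite, there is a largest point $k_0^2>0$ at which $\mathcal D$ changes sign. Choose $n\ge1$ such that $j^2k_0^2\notin\mathcal R$ for all $j>n$.

Consider widths $\ell=\pi/k$ with $k$ near $k_0$. Rescale $y$ so that $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\nabla$ becomes $k\partial_y$. Let $\Pi$ be the projection onto the frequencies $|j|\le n$. Keep the background entrance data and doping, and replace the exit conditions by

$$
(1-\Pi)\operatorname{Out}\mathbf w+\Pi\operatorname{In}\mathbf w=\mathbf c,\qquad\mathbf c=\sum_{j=0}^n\mathbf c_j\cos jy,\quad\mathbf c_j\in\mathbb R^2 .
$$

This adds to $\mathcal B$ a finite-rank operator with smooth range, so (21) and (22) remain true. By Lemma 9, the modified $\mathcal L_0$ is injective at $k=k_0$.

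Lemmas 7 and 8 hold uniformly for $k$ near $k_0$. Changing $k$ to $k'$ changes $\mathcal L_{\mathbf w}:\mathbb E^r\to\mathbb F^{r-1}$ and $\mathcal N(\mathbf w)\in\mathbb F^{r-1}$ by $O(|k-k'|)$. The proofs of Proposition 10 and Section 5.3 therefore apply with $k-k_0$ as a further small parameter.

We obtain solutions $\mathbf w(\mathbf c,k)$ with $\|\mathbf w\|_r\le C|\mathbf c|$. They are reflection-symmetric by uniqueness. As fixed points of a uniform contraction, they depend continuously on $(\mathbf c,k)$ in $\mathbb E^{r-1}$.

By (23), the continuous map $\mathcal F(\mathbf c,k)=\Pi\operatorname{Out}\mathbf w(\mathbf c,k)\in\mathbb R^{2n+2}$ satisfies

$$
\mathcal F(\mathbf c,k)=\big(\mathsf M(j^2k^2)\mathbf c_j\big)_{j=0}^n+O(|\mathbf c|^2).
$$

Its linear part has determinant $\prod_{j=0}^n\mathcal D(j^2k^2)$. The factor $j=0$ is positive, the factor $j=1$ changes sign at $k_0$, and no other factor does.

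Fix $k_-<k_0<k_+$ arbitrarily close to $k_0$. For every sufficiently small $\delta'>0$, the Brouwer degrees of $\mathcal F(\cdot,k_-)$ and $\mathcal F(\cdot,k_+)$ on the ball $|\mathbf c|<\delta'$ are $\pm1$ with opposite signs. By homotopy invariance, $\mathcal F(\mathbf c,k)=0$ for some $k\in(k_-,k_+)$ and some $\mathbf c$ with $|\mathbf c|=\delta'$.

The corresponding solution has $\operatorname{Out}\mathbf w=0$, so it has exactly the background data. It also has $\Pi\operatorname{In}\mathbf w=\mathbf c\ne0$. If it were independent of $y$, we would have $\mathbf c=\mathbf c_0$ and $\mathsf M(0)\mathbf c_0=O(|\mathbf c_0|^2)$. This is impossible for small $\delta'$, since $\mathcal D(0)>0$. Letting $k_\pm\to k_0$ and $\delta'\to0$ completes the proof. ∎

In this example the upstream field changes sign. We do not decide whether $\mathcal R$ can be nonempty when $E>0$ throughout a long nozzle. Corollary 3 applies in either case.
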